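# Horn uniformization in every maximum likelihood degree

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We show that the maximum likelihood estimator of a variety with maximum likelihood degree $k$ is a $k$-th root of the product of a Horn uniformization and the estimator of a variety in a torus of dimension at most $803(k-1)$. The bound does not depend on the ambient dimension, and it is optimal up to the constant. The case $k=1$ is the theorem of Kapranov and Huh.

## 1. Main results

**1.1**

All subvarieties of the torus $T=(\mathbb C^*)^m$ will be closed and irreducible. A data vector $\mathbf u\in\mathbb C^m$ gives the likelihood function $\prod p_i^{u_i}$. Its critical points on a subvariety $X$ are the zeros, on the smooth locus of $X$, of the form
$$\omega_{\mathbf u}=\sum_{i=1}^m u_i\,\mathrm{dlog}\,p_i .$$
See [CHKS06] for the statistical background.

DEFINITION 1. The number $k$ of critical points for general $\mathbf u$ is the *maximum likelihood degree*, or *ML degree*, of $X$. When $k\geqslant1$, the *estimator* of $X$ is the $k$-valued algebraic map $\Psi$ sending $\mathbf u\in\mathbb P^{m-1}$ to these points.

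Write $*$ for the entrywise product, and write $\mathbf q^B=(\prod_i q_i^{b_{ij}})_j$ for an integral matrix $B$, with $0^0=1$. Huh [Huh14, Theorem 2], extending Kapranov's result on hypersurfaces [Kap91], proved that $k=1$ if and only if $X$ is the closure of the image of a *Horn uniformization*
$$\mathbf u\longmapsto \mathbf d*(B\mathbf u)^B .$$
Here $\mathbf d\in T$, and $B$ is an integral matrix with $m$ columns, each of sum zero. This map is then the estimator. The statistical models among these varieties are studied in [DMS21, ANO25]. We ask what happens when the estimator is not rational.

PROBLEM. *How much of the Horn uniformization survives in ML degree $k$?*

The answer is that it survives in all but $O(k)$ directions, however large $m$ and $\dim X$ may be. No assumption is made on the singularities of $X$.

THEOREM 2. *For $k\geqslant1$ and a subvariety $X\subseteq(\mathbb C^*)^m$, the following are equivalent:*

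(i) *$X$ has ML degree $k$.*

(ii) *$X$ is the closure of the image of an irreducible algebraic map $\Psi$ on $\mathbb P^{m-1}$ with exactly $k$ branches, whose entrywise $k$-th power has the form*
$$\Psi(\mathbf u)^k=\mathbf d*(B\mathbf u)^B*\Psi_0(C\mathbf u)^C .$$
*Here $\mathbf d*(B\mathbf u)^B$ is a Horn uniformization, $C$ is an integral $r\times m$ matrix of rank $r$, $\Psi_0$ is the estimator of a subvariety $X_0\subseteq(\mathbb C^*)^r$ whose ML degree divides $k$, and*
$$r\leqslant 803\,(k-1).$$

*The map $\Psi$ in (ii) is the estimator of $X$.*

For $k=1$ we have $r=0$, the last factor is absent, and the statement is Huh's theorem.

COROLLARY 3. *Let $X$ have ML degree $k\geqslant1$. After an automorphism of the torus, all but at most $804(k-1)$ coordinates of its estimator are constant multiples of products of integer powers of linear forms. In particular, there is a fixed subtorus of dimension at most $804(k-1)$ such that, for general $\mathbf u$, the $k$ critical points lie in one of its cosets.*

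**1.2**

The linear growth in Theorem 2 and Corollary 3 cannot be improved.

THEOREM 4. *For every $k\geqslant2$ there is a subvariety of $(\mathbb C^*)^{2k+3}$ with ML degree $k$ such that no nontrivial Laurent monomial in the coordinates of its estimator is a rational function. For this variety, $r=2k+3$ in Theorem 2.*

We say that $X$ *spans* the smallest subtorus that has a coset containing $X$. One step in the proof of Theorem 2 gives a sharp inequality, analogous to the Castelnuovo–de Franchis inequality of Pareschi and Popa [PP09].

THEOREM 5. *If a $d$-dimensional variety spans $(\mathbb C^*)^m$ and has ML degree $k\geqslant1$, then*
$$k\geqslant m-2d+1 .$$

**1.3**

The argument of [Huh14] shows at once that the product of the $k$ branches of $\Psi$ is a Horn uniformization. The content of Theorem 2 is the bound on the ratios of the branches.

The estimator is a rational map on a $k$-sheeted cover of $\mathbb P^{m-1}$. We first show that a cover can split almost completely over only a few hyperplanes, apart from those containing a fixed subspace of bounded codimension (Proposition 12). Counting zeros and poles of a Jacobian determinant then produces two branches whose ratio has an image of dimension $O(k)$ (Proposition 15). A refinement of Theorem 5 places this image in a coset of dimension $O(k)$ (Proposition 18).

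The use of Gauss maps and Jacobians to count special hyperplanes follows Pereira and Yuzvinsky [PY08]. They showed in this way that pencils of hypersurfaces with irreducible general member and three completely reducible members come from $\mathbb P^4$. Other borrowed ideas are credited where they are used.

## 2. Examples and remarks

*Example* 6. Let $X_0\subseteq\{\sum q_i=1\}$ be a model with estimator $\Psi_0$. Follow outcome $i$ by a second experiment with unconstrained probabilities $s_{ij}$, where $\sum_j s_{ij}=1$. The model $p_{ij}=q_is_{ij}$ has estimator
$$\Psi_{ij}(\mathbf u)=\frac{u_{ij}}{u_{i+}}\cdot\Psi_{0,i}(u_{1+},\dots,u_{r+}),\qquad u_{i+}=\sum_ju_{ij}.$$
This is a Horn uniformization times $\Psi_0(C\mathbf u)^C$.

*Example* 7. The power of $\Psi$ in Theorem 2 cannot be dropped. Let $m\geqslant2$, and let the rows of $B$ be $\mathbf e_1,\mathbf e_1+\mathbf e_2,\dots,\mathbf e_1+\mathbf e_m$ and the negative of their sum. Take the preimage of the corresponding variety under squaring of the first coordinate. It has ML degree two, and its estimator is ramified over $m$ hyperplanes with no common point. So this estimator is not a rational map times a function of fewer than $m$ linear forms.

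*Example* 8. A general line in $(\mathbb C^*)^{k+1}$ has ML degree $k$. Its product with $d-1$ copies of $\{p_1+p_2=1\}$ has dimension $d$ and ML degree $k$, and spans a torus of dimension $2d+k-1$. Thus Theorem 5 is sharp for all $d,k\geqslant1$.

*Remark* 9. By Theorem 2 and Lemma 11(ii), all nonlinear components of the branch locus of $\Psi$ are cones with a common vertex $\mathbb P(\ker C)$, of codimension at most $803(k-1)$.

*Remark* 10. For $k\geqslant2$, the best bound for $r$ lies between $2k+3$ and $803(k-1)$. We do not determine it exactly, and we do not list the varieties $X_0$.

## 3. Proofs

**3.1**

Put $\mathbb P=\mathbb P^{m-1}$. Let $\mathfrak g$ be the Lie algebra of $T$, so that data vectors lie in $\mathfrak g^\vee$. For a smooth point $x\in X$, let $\tau_x\subseteq\mathfrak g$ be the tangent space translated to the identity. If $X\ne T$, then
$$\mathfrak X=\{(x,\mathbf u)\in X_{\rm sm}\times\mathbb P\mid \mathbf u\perp\tau_x\}$$
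is smooth and irreducible of dimension $m-1$. The ML degree is the degree of $\mathfrak X\to\mathbb P$.

A *cover* is a finite surjection $\pi:Y\to\mathbb P$ with $Y$ normal and irreducible. For a prime divisor $D\subset Y$, write $e_D$ for its ramification index and $f_D$ for its degree over $\pi(D)$. A *$k$-valued map* is a rational map $\Phi:Y\dashrightarrow T$ on a cover of degree $k$. Its local branches $\Phi^{(1)},\dots,\Phi^{(k)}$ need not be distinct. Their logarithmic Jacobian matrices
$$H_i=\mathrm{dlog}\,\Phi^{(i)}:\mathbb C^m\longrightarrow\mathfrak g$$
are homogeneous of degree $-1$ in $\mathbf u$.

Call $\Phi$ *critical* if $\sum u_i\,\mathrm{dlog}\,\Phi_i=0$. Products, quotients and roots of branches of critical maps again define critical maps. By [Huh14, Lemmas 15 and 16], the single-valued critical maps are exactly the Horn uniformizations.

LEMMA 11. (i) *Estimators are critical. Conversely, a critical map with exactly $k$ distinct branches is the estimator of the closure of its image, which has ML degree $k$.*

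(ii) *Let $\Phi$ be critical. If $\mathbf b=\mathrm{ord}_D\Phi\in\mathbb Z^m$ is nonzero, then $\pi(D)$ is the hyperplane $\mathbf b\cdot\mathbf u=0$. We call such a hyperplane polar.*

(iii) *Choose coordinates on $T$ in which a given polar hyperplane is $u_m=0$. For every prime divisor $D$ over it, $(\Phi_1,\dots,\Phi_{m-1})$ restricts to an $f_D$-valued critical map on the normalization of $D$.*

*Proof.* Let $X$ be the closure of the image of $\Phi$. By generic smoothness, $\Phi$ is critical exactly when a general point of its graph lies in $\mathfrak X$. The graph and $\mathfrak X$ are irreducible of dimension $m-1$, which gives (i).

At a general point of $D$, with local equation $w$, the form $\sum u_i\,\mathrm{dlog}\,\Phi_i$ is $(\mathbf b\cdot\mathbf u)\,dw/w$ plus a regular form. This gives (ii). In (iii), the functions $\Phi_1,\dots,\Phi_{m-1}$ are units along $D$ by (ii). The form $u_m\,\mathrm{dlog}\,\Phi_m$ is regular there and pulls back to zero on $D$. □

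Hyperplanes along which critical points leave the torus are studied in [SV21].

**3.2**

Let $\pi:Y\to\mathbb P$ be any cover of degree $k\geqslant2$. The degree of its ramification divisor,
$$\delta=\sum_D(e_D-1)f_D\deg\pi(D),$$
is positive because $\mathbb P$ is simply connected. A *lift* of a hyperplane is a prime divisor $D$ over it with $e_D=f_D=1$. A hyperplane is *split* if it has at least $7k/8$ lifts.

PROPOSITION 12. *For any finite set of split hyperplanes, there is a linear subspace $L\subseteq\mathbb C^m$ of codimension at most $99$ that lies in all but at most $110\,\delta/k$ of them.*

We need two lemmas. The first is an inequality of the type proved by de Borbon and Panov [dBP24, dBP26]. The argument uses Barthe's radial isotropic position [Bar98], as in [dBP26].

LEMMA 13. *Let $N$ distinct hyperplanes be partitioned into linearly independent sets of size $100$. For each codimension two intersection $p$, let $t_p$ be the number of hyperplanes containing it. Then $\sum_pt_p(t_p-2)\leqslant N^2/50$.*

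*Proof.* Project the defining linear forms generically to vectors $v_a\in\mathbb C^{100}$. By Hadamard's inequality, $\varphi(g)=\sum_a\log|gv_a|^2$ is bounded below on $\mathrm{SL}_{100}(\mathbb C)$. Let $g$ run through a minimizing sequence, and put $w_a=gv_a/|gv_a|$.

For a traceless Hermitian matrix $M$ of norm one, the function $t\mapsto\varphi(e^{tM}g)$ has uniformly bounded second derivative. Its first derivative at zero, $2\sum w_a^*Mw_a$, therefore tends to zero. Hence $\sum w_aw_a^*\to(N/100)I$, and
$$\sum_{a,b}|\langle w_a,w_b\rangle|^2\longrightarrow N^2/100 .$$
For $t$ unit vectors in a plane, the terms with $a\ne b$ add up to at least $t^2/2-t$. Different $p$ involve disjoint sets of pairs, and the lemma follows. □

On a normal projective surface we use Mumford's intersection numbers [Mum61], defined by numerical pullback to a resolution. They satisfy the Hodge index theorem. For effective divisors without common components, they are sums of nonnegative local terms. A *place* of a curve is a point of its normalization.

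LEMMA 14. *Let $S$ be a normal projective surface.*

(i) *Let $C_1$ be a component, of geometric genus $g$, of a reduced curve $C\subset S$. Let $\sigma$ be the number of places of $C_1$ centered at singular points of $S$ or of $C$. Then*
$$(K_S+C)\cdot C_1\geqslant2g-2+\sigma/2 .$$

(ii) *If $S\to\mathbb P^2$ is a cover of degree $k$, then its ramification divisor $R$ is nef, and $0\leqslant R^2\leqslant\delta^2/k$.*

*Proof.* (i) On the minimal resolution, write the pullback of $K_S+C$ as $K+\widetilde C+E$, with $\widetilde C$ the strict transform. An exceptional curve $F$ with $F^2=-n$ has $K\cdot F\geqslant\max(0,n-2)$. Thus $-E\cdot F=(K+\widetilde C)\cdot F\geqslant0$ for all $F$, and $E$ is effective. If $F$ meets $\widetilde C$, its coefficient in $E$ is at least $(K\cdot F+1)/n\geqslant1/2$.

So each place at a singular point of $S$ contributes at least $1/2$ to $E\cdot\widetilde C_1$. Each other place counted by $\sigma$ contributes at least $1$ to $(K+\widetilde C)\cdot\widetilde C_1-(2g-2)$, by adjunction.

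(ii) We have $R\equiv K_S+3h$, where $h$ is the pullback of a line. Let $C$ be an irreducible curve. If $C^2\geqslant0$, then $R\cdot C\geqslant0$ because $R$ is effective. Otherwise (i) gives $K_S\cdot C>-2$, so $R\cdot C>0$. The upper bound is the Hodge index theorem, since $h^2=k$ and $R\cdot h=\delta$. □

**3.3**

*Proof of Proposition 12.* Remove linearly independent sets of $100$ hyperplanes as long as possible, and let $L$ be the intersection of the remaining hyperplanes. Let $\mathcal A$ be the set of the $N$ removed ones. We must show that $N\leqslant110\,\delta/k$, so we may assume $N\geqslant64\,\delta/k$. In particular $m\geqslant100$.

Let $\Pi\subset\mathbb P$ be a general plane, and regard the members of $\mathcal A$ also as lines in $\Pi$. By Bertini's theorem, $S=\pi^{-1}(\Pi)$ is normal and irreducible. Its ramification divisor is $R=\sum c_iR_i$, where the irreducible curves $R_i$ are the sections of the ramified prime divisors of $Y$. Let $g_i$ be the geometric genus of $R_i$, and put
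$$d_i=h\cdot R_i,\qquad q_i=(R+R_{\rm red})\cdot R_i,\qquad Q=\sum c_iq_i .$$
Then $\sum c_id_i=\delta$. Let $\sigma_i$ be the number of places of $R_i$ at singular points of $S$ or $R_{\rm red}$. Lemma 14 gives
$$q_i\geqslant2g_i-2+3d_i+\sigma_i/2,\qquad Q\leqslant2R^2\leqslant2\delta^2/k. \tag{1}$$

For $A\in\mathcal A$, write $\pi^*A=Z_A+W_A$ on $S$, where $Z_A$ is the sum of the lifts. We bound $\sum_AR\cdot Z_A$ from both sides.

*Step 1: the lower bound.* A lift $D$ of $A$ has $D\cdot h=1$. By Lemma 14(i),
$$D\cdot W_A\leqslant1-D^2\leqslant K_S\cdot D+3=R\cdot D .$$
Since $R$ is nef, it follows that $W_A^2\geqslant-Z_A\cdot W_A\geqslant-R\cdot Z_A\geqslant-\delta$. The divisors $W_A$ have no common components. Hence $W=\sum W_A$ satisfies $W^2\geqslant-N\delta$ and $W\cdot h\leqslant Nk/8$.

Let $R^0,W^0$ be the components of $R,W$ orthogonal to $h$. Then
$$-(R^0)^2\leqslant\delta^2/k,\qquad -(W^0)^2\leqslant N^2k/64+N\delta\leqslant N^2k/32 .$$
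The Hodge index theorem gives $R\cdot W\leqslant N\delta/8+N\delta/\sqrt{32}\leqslant N\delta/3$. Therefore
$$\sum_AR\cdot Z_A\geqslant\tfrac23N\delta. \tag{2}$$

*Step 2: the places that contribute.* For a place $\beta$ of $R_i$, put $c_\beta=c_i$. Let $\mu_\beta$ be the order at $\beta$ of a general line through $\pi(\beta)$. Call $\beta$ *ordinary* if $\mu_\beta=1$ and both $S$ and $R_{\rm red}$ are smooth at its center. Otherwise call it *special*. The Riemann–Hurwitz formula for a general projection gives $\sum_\beta(\mu_\beta-1)\leqslant2g_i-2+2d_i$ on $R_i$. So by (1),
$$\sum_{\beta\text{ special on }R_i}\mu_\beta\leqslant\sigma_i+2\sum_\beta(\mu_\beta-1)\leqslant2q_i. \tag{3}$$

If $\pi(R_i)$ is not a line, let $\nu_\beta>\mu_\beta$ be the order of the tangent line at $\beta$, and put $w_\beta=\mu_\beta+\nu_\beta-3\geqslant0$. The Plücker formula gives
$$\sum_{\beta\text{ on }R_i}w_\beta=3(2g_i-2+d_i)\leqslant3q_i. \tag{4}$$
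If $\pi(R_i)$ is a line, put $w_\beta=0$ and regard no line as tangent.

We claim that
$$R\cdot Z_A\leqslant\sum_\beta c_\beta\,\mathrm{ord}_\beta(A). \tag{5}$$
Here $\beta$ runs over the places that are special or tangent to $A$, on the components $R_i$ not lying over $A$.

Write $R=R'+R''$, where $R''=\pi^*A-(\pi^*A)_{\rm red}$ is the part over $A$. Then $R'\equiv K_S+(\pi^*A)_{\rm red}+2h$. For a component $R_i$ of $R''$, Lemma 14(i) gives
$$R'\cdot R_i\geqslant(K_S+R_i)\cdot R_i+Z_A\cdot R_i+2\geqslant Z_A\cdot R_i .$$
Hence $R\cdot Z_A\leqslant R'\cdot(Z_A+R'')$. Since $Z_A+R''\leqslant\pi^*A$, it suffices to show that $Z_A+R''$ misses the center of any ordinary place of $R'$ not tangent to $A$.

The divisor $R''$ misses it because $R_{\rm red}$ is smooth there. Near this point, $\pi$ has the form $(x,y)\mapsto(x,y^e)$ with $e\geqslant2$, and $A$ is transversal to the image of $y=0$. So $\pi^*A$ is locally irreducible of degree $e$ over $A$, and no lift passes through the point. This proves (5).

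For $p\in\Pi$, let $t_p$ be the number of lines of $\mathcal A$ through $p$. Let $M_p$ be the sum of $c_\beta\mu_\beta$ over the special places above $p$. Let $\theta_i$ be the number of ordinary places of $R_i$ tangent to a line of $\mathcal A$.

Now sum (5) over $A$. A special place above $p$ contributes at most $c_\beta$ times
$$t_p\mu_\beta+\nu_\beta-\mu_\beta\leqslant(t_p+1)\mu_\beta+w_\beta ,$$
where the term $\nu_\beta-\mu_\beta$ is absent if $\pi(R_i)$ is a line. An ordinary tangent place contributes $c_\beta(w_\beta+2)$. By (3) and (4), we have $\sum M_p\leqslant2Q$ and $\sum c_\beta w_\beta\leqslant3Q$. Therefore
$$\sum_AR\cdot Z_A\leqslant\sum_{t_p>2}M_p(t_p-2)+9Q+2\sum_ic_i\theta_i. \tag{6}$$

*Step 3: the multiple points.* Write $\pi_*R=\sum a_j\Gamma_j$ with distinct irreducible curves $\Gamma_j$. Then $a_j<k$ and $\sum a_j\deg\Gamma_j=\delta$. Let $n_{jp}$ be the multiplicity of $\Gamma_j$ at $p$, and put $n_p=\sum_ja_jn_{jp}$. Since $0\leqslant M_p\leqslant n_p$,
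$$M_p^2-kM_p\leqslant\max(0,n_p^2-kn_p)\leqslant\sum_{j\ne l}a_ja_ln_{jp}n_{lp}+\sum_ja_j^2n_{jp}(n_{jp}-1).$$
By Bézout's theorem and the genus formula, the sum of the right side over $p$ is at most $\delta^2$. Hence $\sum M_p^2\leqslant\delta^2+2kQ\leqslant5\delta^2$.

Because $\Pi$ is general, the points with $t_p\geqslant2$ correspond to the codimension two intersections of $\mathcal A$. Lemma 13 and the Cauchy–Schwarz inequality give
$$\sum_{t_p>2}M_p(t_p-2)\leqslant N\delta/\sqrt{10}. \tag{7}$$

*Step 4: the tangencies.* We show that
$$\theta_i\leqslant4q_i+Nd_i/50. \tag{8}$$
Let $\Delta\subset\mathbb P$ be the component of the branch locus with $\Delta\cap\Pi=\pi(R_i)$. If $\Delta$ is a hyperplane, then $\theta_i=0$.

Suppose that the Gauss map of $\Delta$ has rank at least two. Choose a general $\mathbb P^3\supset\Pi$. The second fundamental form of $\Delta$ is nondegenerate on a general tangent $2$-plane, so the Gauss map of $\Delta\cap\mathbb P^3$ is generically finite. Take the ramified surface over $\mathbb P^3$ with section $R_i$, and a resolution $\Sigma$ of it on which this Gauss map $\gamma$ is a morphism. The preimage $\widetilde R_i\subset\Sigma$ of $\Pi$ is the normalization of $R_i$.

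Compose $\gamma$ with a general projection to $\mathbb P^2$. The ramification divisor $J\sim K_\Sigma+3\gamma^*\mathcal O(1)$ of the composite contains every curve contracted by $\gamma$.

Let $\beta$ be an ordinary place tangent to $A$. As $\Pi$ is general, $\beta$ is a general point of a component of the pullback of $A$ to $\Sigma$. This component meets $\widetilde R_i$ transversally, and near $\beta$ it maps isomorphically to a curve transversal to $\Pi$. Since $\mathrm{ord}_\beta(A)\geqslant2$, it is a multiple component. Since $\mu_\beta=1$, the map $\Sigma\to\mathbb P^3$ is an immersion at $\beta$. So the tangent plane along the component is constantly $A\cap\mathbb P^3$, and $\beta\in J$.

By adjunction, $K_\Sigma\cdot\widetilde R_i=2g_i-2-d_i$. The degree of $\gamma^*\mathcal O(1)$ on $\widetilde R_i$ is that of the dual map of $\widetilde R_i\to\Pi$, which is at most $2g_i-2+2d_i$. Thus
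$$\theta_i\leqslant J\cdot\widetilde R_i\leqslant4(2g_i-2)+5d_i\leqslant4q_i .$$

Suppose finally that the Gauss map has rank one. Let $t\mapsto\xi(t)$ be the normalization of the dual curve of $\Delta$. By biduality, $\Delta$ is swept out once by the codimension two spaces $\Lambda_t=\{\xi(t)=\xi'(t)=0\}$, defined for all $t$ by continuity. So $t\mapsto\Lambda_t$ has Plücker degree $\deg\Delta$. The points $t$ are the places of $\Delta\cap\Pi$, and the tangent line at $t$ is $\xi(t)\cap\Pi$. For general $\Pi$, this line equals $A\cap\Pi$ with $A\in\mathcal A$ only if $\xi(t)=A$.

Fix one of the $N/100$ independent sets, and consider its members on the dual curve. Each is tangent at no more than $\frac12\deg\Delta$ places. If there are more than two such members, set two aside. The others span a subspace of codimension at least two in the span of the dual curve. They therefore have common points $\mathbf v,\mathbf v'$ for which $\xi(t)(\mathbf v)/\xi(t)(\mathbf v')$ is not constant.

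The line through $\mathbf v$ and $\mathbf v'$ then misses the general $\Lambda_t$, so it meets $\Lambda_t$ for at most $\deg\Delta$ values of $t$. It meets $\Lambda_t$ whenever it lies in $\xi(t)$. Thus the whole independent set accounts for at most $2\deg\Delta$ places of $\Delta\cap\Pi$, and so for at most $2d_i$ places of $R_i$. This proves (8).

Combining (1), (2), (6), (7) and (8), we obtain
$$\Big(\frac23-\frac1{\sqrt{10}}-\frac1{25}\Big)N\delta\leqslant17Q\leqslant\frac{34\,\delta^2}{k}.$$
The factor in parentheses exceeds $0.31$, so $N\leqslant110\,\delta/k$. □

**3.4**

PROPOSITION 15. *A $k$-valued critical map with $k\geqslant2$ has branches $i\ne j$ such that $\operatorname{rank}(H_i-H_j)\leqslant200k$.*

*Proof.* We use induction on $k$, for all $m$ at once. Suppose that all the generic ranks exceed $200k$. Apply Proposition 12 to the split polar hyperplanes to obtain $L$, and put $\rho=200k-99$.

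Choose $\rho$ general vectors in $L$ and $\rho$ general linear forms on $\mathfrak g$. Let $F_{ij}$ be the corresponding $\rho\times\rho$ minor of $H_i-H_j$. It is not identically zero. The product
$$F=\prod_{i\ne j}F_{ij}$$
over ordered pairs is invariant under monodromy. So it is a homogeneous rational function, of degree $-\rho k(k-1)<0$. We obtain a contradiction by estimating its order along each irreducible hypersurface $\Gamma\subset\mathbb P$.

Work at a general point of the cone over $\Gamma$, with local equation $t$. Take $t$ linear if $\Gamma$ is a hyperplane. On a branch belonging to a prime divisor $D$ over $\Gamma$,
$$\log\Phi^{(i)}=\frac{\mathrm{ord}_D\Phi}{e_D}\log t+\big(\text{a holomorphic function of }t^{1/e_D}\text{ and the other coordinates}\big).$$
The minor $F_{ij}$ is a form $d\varphi_1\wedge\dots\wedge d\varphi_\rho$ evaluated on constant vectors, where the $\varphi_l$ are linear combinations of the entries of $\log\Phi^{(i)}-\log\Phi^{(j)}$. This form contains $dt/t$ at most once, so $\mathrm{ord}_tF_{ij}\geqslant-1$ in all cases.

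*Pairs involving a ramified branch.* Put $\delta_\Gamma=\sum_{D\text{ over }\Gamma}(e_D-1)f_D$, so that $\sum\delta_\Gamma\deg\Gamma=\delta$. The number $s$ of ramified branches is at most $2\delta_\Gamma$. So at most $4k\delta_\Gamma$ pairs involve one.

If $i$ and $j$ lie in the same cycle, of length $e$, of the local monodromy, then each $\varphi_l$ is a constant plus a multiple of $t^{1/e}$. In that case $\mathrm{ord}_tF_{ij}\geqslant\rho/e-1$. A cycle contains $e(e-1)$ pairs. Hence the pairs involving a ramified branch contribute at least $(\rho-4k)\delta_\Gamma$ to $\mathrm{ord}_\Gamma F$.

*Pairs of unramified branches.* Let $o_\Gamma$ be their total contribution. Always $o_\Gamma\geqslant-k^2$. If $\Gamma$ is not polar, or is a hyperplane containing $L$, then these minors are holomorphic and $o_\Gamma\geqslant0$.

Let $\Gamma$ be polar. Let $n_1$ be the number of its lifts, and let $n_2=k-s-n_1$ be the number of the other unramified branches. If $i,j$ belong to the same unramified $D$, then $H_i-H_j$ is holomorphic.

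If moreover $2\leqslant f_D<k$, apply the induction hypothesis to the restriction given by Lemma 11(iii). Its Jacobian matrices arise from the $H_i$ by deleting a row and a column and setting $t=0$. So for some pair in $D$, the matrix $H_i-H_j$ has rank at most $200f_D+2$ along $\Gamma$. The monodromy of $D$ is transitive, so this holds for at least $f_D$ ordered pairs. For each of them,
$$\mathrm{ord}_tF_{ij}\geqslant\rho-200f_D-2\geqslant99(k-f_D).$$
The pairs with $i$ in an unramified $D$ and $j$ outside $D$ contribute at least $-f_D(k-f_D)$. Since $k-f_D\geqslant n_1$ whenever $f_D\geqslant2$, we get
$$o_\Gamma\geqslant-n_1k+98\sum_{e_D=1,\ f_D\geqslant2}f_D(k-f_D)\geqslant n_1(98n_2-k).$$

Suppose that $\Gamma$ is not split, so that $n_2+s>k/8$. Either $n_2>k/16$ and $o_\Gamma\geqslant0$, or $s>k/16$ and $o_\Gamma\geqslant-k^2\geqslant-32k\delta_\Gamma$. There remain the split polar hyperplanes not containing $L$, and there are at most $110\,\delta/k$ of these. Altogether,
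$$\deg F=\sum_\Gamma\mathrm{ord}_\Gamma F\cdot\deg\Gamma\geqslant(\rho-4k-32k-110k)\,\delta=(54k-99)\,\delta>0 ,$$
which is the desired contradiction. □

**3.5**

For a finite permutation group $G$, let $\lambda(G)$ be the largest $l$ for which there are subgroups $G_0\subset\dots\subset G_l$ of $G$ with strictly decreasing numbers of orbits. If $X$ has ML degree $k\geqslant1$, let $G(X)$ be the monodromy group acting on its $k$ critical points, and put $\lambda(X)=\lambda(G(X))$. Clearly $\lambda(X)\leqslant k-1$.

The next lemma is a variant of the theorem of Gaffney and Lazarsfeld [GL80]. It uses the Fulton–Hansen theorem [FH79]: if an irreducible projective variety maps to $\mathbb P^n\times\mathbb P^n$ with image of dimension greater than $n$, then the preimage of the diagonal is connected.

LEMMA 16. *Let $Y\to\mathbb P$ be a cover with monodromy group $G$. Every closed subvariety of $\mathbb P$ of dimension at least $\lambda(G)$ contains a point with only one preimage in $Y$.*

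*Proof.* Let $\widehat Y$ be the Galois closure, with the conjugate projections $\pi_1,\dots,\pi_k:\widehat Y\to Y$. For $y\in\widehat Y$, the points $\pi_i(y)$ make up a fiber of $Y\to\mathbb P$. We have $\pi_i(y)=\pi_j(y)$ exactly when $i$ and $j$ are in the same orbit of the stabilizer of $y$.

Let $Z\subseteq\widehat Y$ be closed and irreducible of positive dimension, with intransitive pointwise stabilizer $G_Z$. For an irreducible curve $C\subseteq Z$, the fiber product $C\times_{\mathbb P}Y$ is the union of the graphs of the $\pi_i|_C$. It is connected by the Fulton–Hansen theorem. So $C$ contains a point whose stabilizer has fewer orbits than $G_Z$. The closed set of such points meets every curve in $Z$, and hence contains a prime divisor of $Z$. The pointwise stabilizer of this divisor contains $G_Z$ and has fewer orbits.

Start with a $Z$ dominating the given subvariety, and iterate. If no transitive stabilizer appeared within $\lambda(G)$ steps, appending $G$ would give a chain that is too long. □

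The second part of the next lemma is known from work of Esterov; see [Sel25, Remark 5.39].

LEMMA 17. (i) *If $\omega_{\mathbf u}$ vanishes identically on $X_{\rm sm}$, then $\mathbf u$ annihilates the Lie algebra of the subtorus spanned by $X$.*

(ii) *$X$ has ML degree zero if and only if it is invariant under a nontrivial subtorus.*

*Proof.* (i) Take a smooth projective model of $X$. Taking residues shows that $\mathbf u$ is orthogonal to the integer vector $\mathrm{ord}_D\,\mathbf p$ for every prime divisor $D$. Hence $\mathbf u$ is a linear combination of integer vectors $\mathbf v$ with the same property. For these, the monomial $\mathbf p^{\mathbf v}$ has no zeros or poles, so it is constant on $X$.

(ii) We may assume $X\ne T$. Invariance under a subtorus $T'$ means that $\operatorname{Lie}T'\subseteq\tau_x$ for all smooth points $x$. Equivalently, the image of $\mathfrak X$ in $\mathbb P$ annihilates $\operatorname{Lie}T'$. For nontrivial $T'$, this forces ML degree zero.

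Conversely, in ML degree zero a general point $(x,\mathbf u)\in\mathfrak X$ lies on a curve $C\times\{\mathbf u\}\subseteq\mathfrak X$. By (i), $\mathbf u$ annihilates the Lie algebra of a nontrivial subtorus. There are countably many subtori and $\mathfrak X$ is irreducible, so one subtorus works for all points. □

**3.6**

Since $\lambda(X)\leqslant k-1$, the following proposition implies Theorem 5.

PROPOSITION 18. *A variety $X$ of dimension $d$ and positive ML degree spans a subtorus of dimension at most $2d+\lambda(X)$.*

*Proof.* We use induction on $d$, the case $d=0$ being clear. Translating $X$ into the subtorus it spans does not change $G(X)$. So we may assume that $X$ spans $T$ and $d\geqslant1$.

Fix a very general point $x\in X$. For a subtorus $T'$, let $X'$ be the closure of the image of $X$ in $T/T'$, and let $F$ be the component through $x$ of the fiber. By countability, the subtorus spanned by $F$ does not depend on the very general point. Call $T'$ *admissible* if $X'\ne T/T'$ and $F$ spans $T'$. The trivial subtorus is admissible.

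*Case 1: some nontrivial subtorus is admissible.* Let $T'$ be a maximal one. Then $F$ and $X'$ span the nontrivial tori $T'$ and $T/T'$. So both have positive dimension, and their dimensions add up to $d$.

If $X'$ were invariant under a nontrivial subtorus $T''/T'$, then $T''$ would be admissible. Indeed, its fiber component contains $F$ and dominates a coset of $T''/T'$, and $X$ does not dominate $T/T''$. If $F$ were invariant under a nontrivial subtorus, the Lie algebra of that subtorus would lie in $\tau_x$. Then $X$ would be invariant too, because $x$ is very general.

By Lemma 17, both $X'$ and $F$ therefore have positive ML degree. By induction, it suffices to show that
$$\lambda(F)+\lambda(X')\leqslant\lambda(X). \tag{9}$$

Let $\mathbf u'\in(\operatorname{Lie}T')^\perp$ and $\mathbf u''\in\mathbb C^m$ be general. Consider the points of $X$ that lie over a critical point of $\mathbf u'$ on $X'$ and are critical for $\mathbf u''$ on their fiber. They form a finite covering space of a Zariski open set of pairs $(\mathbf u',\mathbf u'')$. Let $G^*$ be its monodromy group. We may choose the base point so that $F$ is a component of one of these fibers.

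The group $G^*$ surjects onto $G(X')$. Loops with $\mathbf u'$ fixed lie in the kernel, and they induce $G(F)$ on the critical points in $F$. Take a chain in $G(F)$ and its preimages in the group of such loops, and follow these by the preimages of a chain in $G(X')$. This gives $\lambda(G^*)\geqslant\lambda(F)+\lambda(X')$.

Near each of these points choose coordinates $(y,z)$ on $X$, with $y$ coordinates on $X'$. Let $f(y)$ and $g(y,z)$ be the log-likelihood functions of $\mathbf u'$ and $\mathbf u''$. For $\varepsilon\ne0$, the critical equations for $\mathbf u'+\varepsilon\mathbf u''$ are
$$\partial_y(f+\varepsilon g)=0,\qquad\partial_zg=0 .$$
At $\varepsilon=0$ their Jacobian matrix is block triangular. It is invertible because critical points for general data are nondegenerate.

So our points continue to nondegenerate critical points on $X$ for small $\varepsilon$, uniformly along any given loop, and they persist under small perturbations of the loop. Thus $G^*$ is the group induced on an invariant subset by a subgroup of $G(X)$. Taking preimages of chains gives $\lambda(G^*)\leqslant\lambda(X)$, and (9) follows.

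*Case 2: only the trivial subtorus is admissible.* Let $\Lambda=\mathbb P(\tau_x^\perp)$, a linear space of dimension $m-d-1$. We claim that $\mathfrak X\to\mathbb P$ is quasi-finite at every point of $\{x\}\times\Lambda$.

Otherwise some $(x,\mathbf u)$ lies on a curve $C\times\{\mathbf u\}\subseteq\mathfrak X$. Let $T_1$ be the subtorus spanned by $C$. By Lemma 17, $\mathbf u$ annihilates $\tau_x+\operatorname{Lie}T_1$. As $x$ is very general, $X\to T/T_1$ is not dominant and has fibers of positive dimension. The fiber component through $x$ then spans a nontrivial admissible subtorus, a contradiction.

Let $Y$ be the cover on which the estimator $\Psi$ is defined. Since $\mathfrak X$ is normal, it maps birationally to $Y$. By Zariski's main theorem, this map is an open immersion near $\{x\}\times\Lambda$. So every point of $\Lambda$ has a preimage in $Y$ at which all coordinates of $\Psi$ are units.

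As $d\geqslant1$, some coordinate of $\Psi$ has a zero or pole along a prime divisor $D$. Every point of $\Lambda\cap\pi(D)$ therefore has at least two preimages. Lemma 16 gives $m-d-2<\lambda(X)$. Hence $m\leqslant d+1+\lambda(X)\leqslant2d+\lambda(X)$. □

**3.7**

*Proof of Theorem 2.* Assume (ii). The maps $\mathbf d*(B\mathbf u)^B$ and $\Psi_0(C\mathbf u)^C$ are critical, so $\Psi$ is critical. Lemma 11 gives (i) and shows that $\Psi$ is the estimator.

For the converse, we prove the following statement by induction on $k$:

*For every $k$-valued critical map $\Phi$, there is a subtorus $T_0$ of dimension at most $803(k-1)$ such that all $H_i-H_j$ take values in $\operatorname{Lie}T_0$.*

This is trivial for $k=1$. For $k\geqslant2$, let $G\subseteq S_k$ be the monodromy group, and choose $i\ne j$ by Proposition 15. The ratio $\Phi^{(i)}/\Phi^{(j)}$ defines a critical map. By Lemma 11, it is the estimator of a variety $X_1$ of dimension at most $200k$, and $G(X_1)$ is a quotient of $G$.

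Cameron, Solomon and Turull proved that every strictly increasing chain of subgroups of $S_k$ has length less than $3k/2$ [CST89]. So $\lambda(X_1)<3k/2$. By Proposition 18, $X_1$ spans a subtorus $T_1$ with
$$\dim T_1\leqslant400k+3k/2=803k/2 .$$

Consider the graph on the $k$ branches whose edges are the $G$-translates of $\{i,j\}$. The group $G$ permutes its connected components transitively, and their number $k'$ is at most $k/2$. Along each edge, the ratio of the branches, in a suitable order, takes values in $X_1$. Hence the matrices $H_l$ within one component agree modulo $\operatorname{Lie}T_1$.

The products of the branches over the components form a $k'$-valued critical map. Its Jacobian matrices are congruent to $(k/k')H_l$ modulo $\operatorname{Lie}T_1$. Let $T_2$ be the subtorus given for it by induction. Then $T_0=T_1T_2$ has the required property, and
$$\dim T_0\leqslant803k/2+803(k/2-1)=803(k-1).$$

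Now assume (i), and apply the statement to the estimator $\Psi$. The product of its $k$ branches is single-valued and critical, so it is a Horn uniformization $\mathbf d'*(B\mathbf u)^B$. The quotient
$$\Theta=\Psi^k\big/\big(\mathbf d'*(B\mathbf u)^B\big)$$
is critical, and the number of its distinct branches divides $k$. Its Jacobian matrices $\sum_j(H_i-H_j)$ take values in $\operatorname{Lie}T_0$, so its image lies in a coset $\mathbf c*T_0$.

Put $r=\dim T_0$, and choose $C$ so that $\mathbf q\mapsto\mathbf q^C$ is an isomorphism $(\mathbb C^*)^r\to T_0$. The closure of the image of $\Theta$ is $\mathbf c*X_0^C$ for a subvariety $X_0\subseteq(\mathbb C^*)^r$, and $\Theta$ is its estimator by Lemma 11. The form $\omega_{\mathbf u}$ pulls back to $\omega_{C\mathbf u}$ on $X_0$. Hence $\Theta(\mathbf u)=\mathbf c*\Psi_0(C\mathbf u)^C$, and the ML degree of $X_0$ divides $k$. This gives (ii), with $\mathbf d=\mathbf c*\mathbf d'$. □

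*Proof of Corollary 3.* The lattice $M=\{\mathbf v\in\mathbb Z^m\mid C\mathbf v=0\}$ is a direct summand of corank $r$. For $\mathbf v\in M$, the $k$-th power of the monomial $\Psi^{\mathbf v}$ is a constant times a product of powers of linear forms.

Let $M_0\subseteq M$ consist of the $\mathbf v$ for which $\Psi^{\mathbf v}$ is rational. By Kummer theory, $[M:M_0]$ is the degree of the field extension generated by the $\Psi^{\mathbf v}$ with $\mathbf v\in M$, so it is at most $k$. By the Smith normal form, $M$ has a basis with all but at most $k-1$ members in $M_0$. Extend it to a basis of $\mathbb Z^m$, and use the corresponding monomials as coordinates. Unique factorization gives the stated form of the rational coordinates. □

**3.8**

The construction below is modeled on the saddle point equation of very-well-poised hypergeometric integrals.

*Proof of Theorem 4.* Put $n=2k+4$ and $u_n=-(u_1+\dots+u_{n-1})$. Let $e_j$ be the elementary symmetric functions of $u_1,\dots,u_n$. Since $e_1=0$,
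$$\prod_{i=1}^n(t+u_i)-\prod_{i=1}^n(t-u_i)=2t\,f(t^2),\qquad f(z)=e_3z^k+e_5z^{k-1}+\dots+e_{2k+3}.$$

We first show that $f$ is irreducible over $\mathbb C(\mathbf u)$. It is irreducible over $\mathbb C(e_2,\dots,e_n)$. Over the affine space with these coordinates, its splitting field is ramified only along its discriminant, which does not involve $e_n$. The Galois extension $\mathbb C(\mathbf u)$ is ramified only along the discriminant of $\prod(t+u_i)$, which is irreducible and involves $e_n$. The intersection of the two extensions is therefore unramified, hence trivial. So $f$ remains irreducible over $\mathbb C(\mathbf u)$.

For a root $z=t^2$ of $f$, define
$$\Psi_i=\frac{u_i^2-z}{u_n^2-z},\qquad1\leqslant i\leqslant n-1 .$$
This map is homogeneous of degree zero. It has $k$ distinct branches, because $\Psi_1$ determines $z$. It is critical, since
$$\sum_{i=1}^nu_i\,\mathrm{dlog}(u_i^2-t^2)=2\sum_{i=1}^ndu_i-t\,\mathrm{dlog}\prod_{i=1}^n\frac{u_i+t}{u_i-t}=0 .$$
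By Lemma 11, it is the estimator of a subvariety of $(\mathbb C^*)^{2k+3}$ with ML degree $k$.

A monomial in the $\Psi_i$ has the form $\prod_{i=1}^n(u_i^2-z)^{v_i}$ with $\sum v_i=0$. Suppose that it is rational, and fix $i\ne j$. On the hyperplane $u_i+u_j=0$ we have $f=(z-u_i^2)\,g$. Here $g$ is the analogous polynomial, of degree $k-1\geqslant1$, for the other $n-2$ variables.

At a general point of this hyperplane, no $u_l^2$ is a root of $g$. For $l=i,j$ this holds because $g$ does not involve $u_i$ or $u_j$. For the other $l$ it follows from
$$2u_l\,g(u_l^2)=\prod_{a\ne i,j}(u_l+u_a)\ne0 .$$

So the monomial has order zero along the hyperplane on $k-1$ of the branches. On the remaining branch, only $u_i^2-z$ and $u_j^2-z$ vanish, and by symmetry they vanish to the same positive order. Rationality forces $v_i+v_j=0$. This holds for all $i\ne j$, so $\mathbf v=0$.

If $r<2k+3$ in Theorem 2, then a nonzero integer vector $\mathbf v\in\ker C$ would make $\Psi^{k\mathbf v}$ rational. Hence $r=2k+3$. □
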